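# How many clusters do Dirichlet and hierarchical Dirichlet process mixtures find?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the limiting posterior law of the number of clusters $K_n$ in Dirichlet process (DP) and hierarchical Dirichlet process (HDP) mixtures, when the data come from a mixture of $k$ regular components, such as Gaussians with known covariance. For a DP with fixed concentration $\alpha$, $K_n$ is asymptotically normal with mean and variance $\frac\alpha2\log n$. A gamma prior on $\alpha$, known to give consistency for certain kernels of bounded support, fails here: $K_n-k$ has a negative binomial limit. For the HDP with fixed parameters the limit is Poisson. One more level of hierarchy, or a gamma prior on the top concentration parameter, gives consistency. With gamma priors on both of its parameters, the HDP is consistent if and only if some component is shared by all groups. In all these models the mixing measures contract at rate $n^{-1/2}$.

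## 1. Introduction

The number of clusters in a DP or HDP mixture [16] is routinely read as an estimate of the number of subpopulations. Catalano and Del Sole [5] showed that a particular gamma hyperprior turns the HDP into a normalized completely random vector. They asked how the mixing measure and the clustering behave in the resulting mixtures. Even for a single group of data from a finite mixture, the answer was only partly known.

**Previous results.**

- Miller and Harrison [12, 13] proved that $K_n$ is inconsistent when $\alpha$ is fixed. See [1] for other priors.
- The strongest results for fixed $\alpha$ are due to Ascolani [2], for smooth location kernels on a compact parameter set. He proved Wasserstein contraction at rate $n^{-1/2+\delta}$ for every $\delta>0$. For sufficiently large $\alpha$, he proved that $K_n$ lies between two multiples of $\log n$. He also bounded the marginal likelihood ratio below by order $n^{-(D+\alpha)/2}$, where $D$ is the dimension of the true mixture. The known upper bound was $n^{-D/2-t}$ for some $t>0$ [10].
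- Ascolani, Lijoi, Rebaudo and Zanella [3] proved that a prior on $\alpha$ can give consistency. They treated kernels of bounded support with completely separated components, and a Gaussian kernel with constant data. They left a more general positive result open.
- Consistency is known for priors that charge finite mixtures [9, 11]. Ohn and Lin [15] control $K_n$ by letting $\alpha$ depend on $n$.
- For HDP mixtures there are results on densities [4] and on the base measure [14]. I know of none on the posterior limit of $K_n$.

**New results.** Theorems 1 and 2 give the limit laws. They show that the consistency theorem of [3] does not extend to regular kernels. They also give fixed priors, with infinitely many components almost surely, that are consistent without any separation assumption. Theorem 3 extends the negative result to Gaussians with unknown covariances. Theorem 4 gives the parametric contraction rate and the exact order of the marginal likelihood.

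The mechanism is simple. The data exclude spurious atoms much heavier than $n^{-1/2}$ and cannot detect much lighter ones. An atom produces a cluster once it is much heavier than $n^{-1}$. The spurious clusters therefore come from the window between these two scales, where the prior still decides.

## 2. Setting and results

Let $\Theta\subset\mathbb R^q$ be Borel, let $(f_\theta)_{\theta\in\Theta}$ be jointly measurable probability densities, and put $p_G=\int f_\theta\,G(d\theta)$. Let $H$ be an atomless probability on $\Theta$. Write $\mu(g)=\int g\,d\mu$.

There are $d$ groups, of sizes $n_i\ge cn$, where $n=\sum_i n_i$. The model is
$$\alpha\sim\pi,\qquad G_i\mid\alpha,G_0\overset{\rm iid}\sim \mathrm{DP}(\alpha G_0),\qquad \theta_{il}\mid G_i\overset{\rm iid}\sim G_i,\qquad X_{il}\mid\theta_{il}\sim f_{\theta_{il}}.$$
The number of distinct $\theta_{il}$ is $K_n$. The law $\pi$ on $(0,\infty)$ has all moments finite and may be a point mass. We call $\pi$ *regular with exponent* $a>0$ if near $0$ it has a density asymptotic to $c\alpha^{a-1}$. A gamma law of shape $a$ is an example.

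The root $G_0$ is independent of $\alpha$ and is of one of two kinds.

- **Flat case:** $d=1$ and $G_0=H$.
- **Hierarchical case:** $d\ge1$ and $G_0=\sum_{l\ge1}W_l\delta_{\vartheta_l}$. The $\vartheta_l$ are i.i.d. from $H$ and independent of the weights $W_l>0$. For every $\delta>0$, $P(\max_lW_l>1-\delta)>0$.

Under the true law $P_*$ the groups are independent, and group $i$ is i.i.d. from $p_i^*=p_{G_i^*}$, where $G_i^*=\sum_{j=1}^kw_{ij}\delta_{\theta_j^*}$. Put $S=\{(i,j):w_{ij}>0\}$ and $S_i=\{j:w_{ij}>0\}$. Component $j$ occurs in $m_j\ge1$ groups. Set
$$m=\max_jm_j,\qquad D=kq+|S|-d,\qquad \varepsilon=n^{-1/2},\qquad \ell=\tfrac12\log n.$$

Assume there are disjoint closed balls $B_j\subset\Theta$, with centres $\theta_j^*$ and radius $\rho$, on which $H$ has a density $H'$ bounded away from $0$ and $\infty$. Define
$$\phi_i(\theta)=1\wedge\rho^{-2}\min_{j\in S_i}|\theta-\theta_j^*|^2,\qquad \phi=\min_i\phi_i .$$
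Then $H(\phi\le x)\le C\sqrt x$ and $H(\phi^{-1/4})<\infty$. With $\mathsf h(p,p')=\|\sqrt p-\sqrt{p'}\|_2$, our assumptions on the kernel are as follows.

- **(K1)** $\mathsf h(f_\theta,f_{\theta_j^*})\le C|\theta-\theta_j^*|$ on $B_j$.
- **(K2)** The function $\kappa(\theta)=|\theta|+\max_i(\int f_\theta^2/p_i^*)^{1/2}\ge1$ is bounded on the balls, and $H(\log\kappa)<\infty$.
- **(K3)** For each $i$ there is a bounded $g$ with $c\phi_i(\theta)\le\int gf_\theta\le C\phi_i(\theta)$. For each $(i,j)\in S$ and each affine function $A$ there is a bounded $g$ with $|\int gf_\theta-A(\theta)1_{B_j}(\theta)|\le C\phi_i(\theta)$.

These hold for Gaussian, Laplace, logistic and Student location kernels on $\mathbb R^q$ when $H$ has a second moment. They also hold for Poisson kernels on a compact interval of $(0,\infty)$. See Section 8. They are assumed in all theorems except Theorem 3.

Write $K_n-k\rightsquigarrow\nu$ if the posterior law of $K_n-k$ converges to $\nu$ in total variation, in $P_*$-probability. Consistency means $K_n-k\rightsquigarrow\delta_0$.

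**Theorem 1 (DP mixtures).** Consider the flat case.

(a) For every fixed $\alpha>0$, the posterior law of $(K_n-\alpha\ell)/\sqrt{\alpha\ell}$ converges weakly to $N(0,1)$ in $P_*$-probability.

(b) If $\pi$ is regular with exponent $a$, and $s=a+k-1$, then $K_n-k\rightsquigarrow\nu$, where
$$\nu\{r\}=\frac{\Gamma(s+r)}{\Gamma(s)\,r!}\,2^{-s-r},\qquad r=0,1,2,\dots$$
In particular, the posterior probability of $K_n=k$ tends to $2^{-(a+k-1)}$.

For the hierarchical case we consider three roots.

- **(R1)** $G_0\sim\mathrm{DP}(\alpha_0H)$ with $\alpha_0$ fixed.
- **(R2)** The same, with any prior on $\alpha_0\in(0,\infty)$ that charges every interval $(0,\delta)$.
- **(R3)** $G_0\sim\mathrm{DP}(\alpha_0G_{00})$ and $G_{00}\sim\mathrm{DP}(\alpha_{00}H)$, with $\alpha_0,\alpha_{00}$ fixed.

**Theorem 2 (HDP mixtures).** We have $K_n-k\rightsquigarrow\nu$, with $\nu$ given by the table.

| Root | $\alpha$ fixed | $\pi$ regular, $m=d$ | $\pi$ regular, $m<d$ |
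|---|---|---|---|
| (R1) | $\mathrm{Poisson}(\alpha_0\log(1+d/m))$ | $\mathrm{Poisson}(\alpha_0\log2)$, if $\alpha_0\le a$ | $0<\nu\{0\}<1$ |
| (R2), (R3) | $\delta_0$ | $\delta_0$ | $0<\nu\{0\}<1$ |

The last column holds for every root of the hierarchical kind, and Lemma 6 identifies its limit law.

The gamma–gamma model of [5] is (R1) with a gamma prior of shape $a=\alpha_0$, by Proposition 3.3 of that paper. When some component is shared by all groups, its posterior probability of $K_n=k$ therefore tends to $2^{-\alpha_0}$. The HDP with gamma priors on both parameters, as in [16], is (R2) with $\pi$ regular. For $d=1$ we always have $m=d$, so (R2) and (R3) give consistent priors for ungrouped data.

**Theorem 3 (unknown covariances).** In the flat case, let $f_\theta=N(\mu,\Sigma)$ with $\theta=(\mu,\Sigma)$, in any dimension. Let $H$ have a positive continuous density and let $\pi$ be regular. Then there is $c>0$ such that the posterior probability of $K_n=k$ is at most $1-c+o_{P_*}(1)$.

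This includes the usual normal–inverse-Wishart base measure with the gamma hyperprior of Escobar and West [6].

### Two general theorems

Theorems 1 and 2 rest on a reduction to a problem that involves only the prior. Let $\Pi$ be the prior of $(\alpha,G_0,G)$, where $G=(G_1,\dots,G_d)$. Add conditionally independent draws $Y_{ij}\sim G_i$ for $(i,j)\in S$, and call the joint law $P$. Let $\mathcal T$ be the event that $Y_{ij}=Y_{i'j'}$ exactly when $j=j'$. Put $\hat P=P(\cdot\mid\mathcal T)$, and call the common values $\eta_1,\dots,\eta_k$. Define
$$\Lambda=\alpha G_0,\qquad t_j=\Lambda\{\eta_j\},\qquad \Lambda_0=\Lambda-\sum_{j=1}^kt_j\delta_{\eta_j},\qquad t_0=\Lambda_0(1),$$
$$T=d\,t_0+\sum_{j=1}^k(d-m_j)t_j,\qquad Z_n=\hat E\,\varepsilon^T,\qquad \tilde P_n=Z_n^{-1}\varepsilon^T\hat P .$$
Write $t=(t_1,\dots,t_k)$. Let $N_n$ be the number of distinct points of a Poisson process with intensity $\ell d\,\Lambda_0$. Finally, let
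$$L(G)=\prod_{i,l}\frac{p_{G_i}(X_{il})}{p_i^*(X_{il})},\qquad \mathcal L_n=\int L\,d\Pi .$$

**Theorem 4 (localization).** The ratio $\mathcal L_n/(Z_n\varepsilon^D)$ and its reciprocal are bounded in $P_*$-probability. For every $M_n\to\infty$,
$$\Pi\big(\max_iW_1(G_i,G_i^*)>M_n/\sqrt n\ \big|\ X\big)\to0$$
in $P_*$-probability, where $W_1(\cdot,\cdot)$ is the Wasserstein distance.

For a DP with fixed $\alpha$, the order of $\mathcal L_n$ is thus exactly $n^{-(D+\alpha)/2}$.

**Theorem 5 (reduction).** Suppose $t_0\to0$ in $\tilde P_n$-probability, as is always true in the hierarchical case. Let $t'\in[0,\infty)^k$ be a function of $(t,t_0)$. Suppose that, in $\tilde P_n$-probability, $t'-t\to0$ and the conditional law of $N_n$ given $t'$ converges in total variation to a fixed law $\nu$. Then $K_n-k\rightsquigarrow\nu$.

Below, constants may depend on the model and the truth but not on $n$, and $n$ is large.

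## 3. Preliminary estimates

### Gamma processes

A gamma process $\gamma$ with finite shape measure $\Lambda'$ is the sum $\sum x\delta_\xi$ over a Poisson process with intensity $x^{-1}e^{-x}dx\,\Lambda'(d\xi)$. Its total mass is $\mathrm{Gamma}(\Lambda'(1))$ and is independent of its normalization, which is $\mathrm{DP}(\Lambda')$. Also
$$Ee^{-\gamma(g)}=e^{-\Lambda'(\log(1+g))}$$
whenever $g>-1$ and the integral converges absolutely. For $g\ge0$ and $Q\sim\mathrm{DP}(\Lambda')$ this gives
$$P(\gamma(g)>x)\le2\Lambda'(\log(1+g/x)),\tag{1}$$
$$Ee^{-Q(g)}\le\exp\{-\Lambda'(\log(1+g/\Lambda'(1)))\}.\tag{2}$$
The first follows from Markov's inequality for $1-e^{-\gamma(g)/x}$. The second follows from Jensen's inequality in the total mass. Comparing Laplace functionals also gives the quasi-invariance formula of [17]: if $\Lambda'(|\log\phi|)<\infty$ and $\Phi\ge0$, then
$$E\big[e^{\gamma(1-\phi)}\Phi(\gamma)\big]=e^{-\Lambda'(\log\phi)}\,E\,\Phi(\gamma/\phi).\tag{3}$$

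### The likelihood

Let $P_G$ be the law of the data given $G$. We use the discrepancy of Gassiat and van Handel [7], as do [2, 10], together with the usual testing argument [8]. Put
$$\Delta_1=\sum_{(i,j)\in S}\Big(|G_i(B_j)-w_{ij}|+\Big|\int_{B_j}(\theta-\theta_j^*)\,dG_i\Big|\Big),\qquad \Delta=\Delta_1+\sum_iG_i(\phi_i).$$

**Lemma 1.** There are events $\Omega_R$, with $\inf_nP_*(\Omega_R)\to1$ as $R\to\infty$, such that for all $G$,
$$E_*[1_{\Omega_R}L(G)]\le C_Re^{-\Delta(G)/\varepsilon}.$$

*Proof.* Take the finitely many functions $g$ from (K3), with $A$ equal to $1$ or to a coordinate of $\theta-\theta_j^*$. By (K3), for every $G$ there are a group $i$ and one of its functions $g$ with $|\int g(p_{G_i}-p_i^*)|\ge c\Delta$.

Let $\Omega_R$ be the event that all the corresponding sample means lie within $R\varepsilon$ of their true expectations. Chebyshev's inequality gives the claim about $P_*(\Omega_R)$. Hoeffding's inequality gives
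$$E_*[1_{\Omega_R}L(G)]\le P_G(\Omega_R)\le2\exp\{-c'(c\Delta/\varepsilon-R)_+^2\}.\qquad\square$$

We next consider mixing measures of the form
$$G_i=(1-\varepsilon\gamma_i(1))\sum_{j\in S_i}u_{ij}\delta_{\eta_j}+\varepsilon\gamma_i,\tag{4}$$
where $u_i$ is a probability vector and $\gamma_i$ is a finite measure. Let $z\in\mathbb R^D$ list the $(\eta_j-\theta_j^*)/\varepsilon$ and the $(u_{ij}-w_{ij})/\varepsilon$, omitting one weight in each group.

**Lemma 2.** Let $G$ and $G'$ have the form (4) with the same $z$, and with measures $\gamma_i$ and $\gamma_i'$. Suppose $|z|$, $\gamma_i(\kappa)$ and $\gamma_i'(\kappa)$ are at most $M$. Then
$$E_*|L(G)-1|\le C\Big(|z|+\sum_i\gamma_i(\kappa)\Big),\qquad E_*|L(G)-L(G')|\le C_M\sqrt\varrho,$$
where $\varrho=\sum_i\int\kappa\,d|\gamma_i-\gamma_i'|$.

*Proof.* We have $E_*|L(G)-L(G')|\le\|P_G-P_{G'}\|_1\le2\sqrt n\max_i\mathsf h(p_{G_i},p_{G_i'})$, so it suffices to bound Hellinger distances in one group. We use the inequality $\mathsf h^2(\sum p_j,\sum p_j')\le\sum\mathsf h^2(p_j,p_j')$ for nonnegative functions.

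Write $p_{G_i}=\bar p+\varepsilon v$ with $v=\int f_\theta\,d\gamma_i$, and likewise $p_{G_i'}=\bar p'+\varepsilon v'$. By (K1), $\mathsf h(\bar p,p_i^*)\le C\varepsilon(|z|+\gamma_i(1))$. By Minkowski's inequality,
$$\mathsf h(p_i^*+\varepsilon v,p_i^*)\le\varepsilon\|v/\sqrt{p_i^*}\|_2\le\varepsilon\gamma_i(\kappa).$$
The triangle inequality gives the first bound.

For the second, note that $\mathsf h(\bar p,\bar p')\le\varepsilon\varrho$ and $\|(v-v')/\sqrt{p_i^*}\|_2\le\varrho$. The set $O=\{\bar p<p_i^*/4\}$ satisfies $\int_Op_i^*\le4\mathsf h^2(\bar p,p_i^*)\le C_M\varepsilon^2$. By Cauchy–Schwarz,
$$\mathsf h^2(\bar p+\varepsilon v,\bar p+\varepsilon v')\le\varepsilon^2\int_{O^c}\frac{(v-v')^2}{4\bar p}+\varepsilon\int_O|v-v'|\le\varepsilon^2\varrho^2+C_M\varepsilon^2\varrho .$$
Since $\varrho\le2dM$, the second bound follows. $\square$

### The tilted prior

The atoms of the $G_i$ are i.i.d. from $H$, independently of all weights. Ties among the $Y_{ij}$ depend only on which atoms are selected. Under $\hat P$, the $\eta_j$ are therefore i.i.d. from $H$ and independent of $(t,\Lambda_0)$, and
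$$E[\Lambda_0\mid t,t_0]=t_0H.\tag{5}$$
Identity (5) also holds under $\tilde P_n$.

By the Pólya urn formula, $\alpha$ and $(G_0,\eta)$ are independent under $\hat P$. The law of $\alpha$ is
$$\hat\pi(d\alpha)\propto\prod_i\frac{\alpha^{|S_i|}\,\Gamma(\alpha)}{\Gamma(\alpha+|S_i|)}\ \pi(d\alpha),\tag{6}$$
which has all moments finite. In the hierarchical case, a tuple $\eta$ of distinct atoms of $G_0$ receives weight $\prod_jG_0\{\eta_j\}^{m_j}$.

Let $T_*$ be the essential infimum of $T$ under $\hat P$. Then $Z_n=\varepsilon^{T_*+o(1)}$, and so $T\to T_*$ in $\tilde P_n$-probability. In the flat case, $t=0$ and $T=t_0=\alpha$. In the hierarchical case, the assumption on $\max_lW_l$ shows that $T/\alpha$ has essential infimum $d-m$. Thus
$$T-mt_0\ge(d-m)\alpha\ge T_*,\tag{7}$$
and $t_0\to0$ in $\tilde P_n$-probability.

Given $(G_0,\eta)$, the tilt $\varepsilon^T$ is decreasing in $\alpha$. Hence every moment of $\alpha$ under $\tilde P_n$ is bounded in $n$.

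Let $\mathcal B=\{T\le T_*+2\}$, intersected in the hierarchical case with $\{t_0\le\delta_0\}$, where $\delta_0=1/(8d)$. Then $\tilde P_n(\mathcal B)\to1$. Put
$$\omega_n=P(\mathcal T)Z_n\varepsilon^D=\varepsilon^{D+T_*+o(1)}.$$

## 4. Proof of Theorem 4

### Step 1: each true component is represented by one common atom

Fix an integer $I>4(D+T_*)$. Put $w=\min_Sw_{ij}$ and $c_0=w/(4I)$, and define
$$\mathcal A=\{Y_{ij}\in B_j\text{ and }G_i\{Y_{ij}\}\ge c_0\text{ for all }(i,j)\in S\}.$$

Fix a pattern of ties among the $Y_{ij}$ that is compatible with $\mathcal A$. Only variables with the same $j$ can be tied. Call the $k'\ge k$ distinct values *anchors*. We have $k'=k$ only for the pattern $\mathcal T$. Given the pattern, the anchors are i.i.d. from $H$, independently of all masses and all other atoms.

By conjugacy, given $\Lambda$ and $Y$ the $G_i$ are independent with laws $\mathrm{DP}(\Lambda+\sum_{j\in S_i}\delta_{Y_{ij}})$. Therefore
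$$G_i=(1-r_i)\sum_{j\in S_i}u_{ij}\delta_{Y_{ij}}+r_iQ_i,\tag{8}$$
with independent
$$u_i\sim\mathrm{Dir}\big((1+\Lambda\{Y_{ij}\})_{j\in S_i}\big),\qquad r_i\sim\mathrm{Beta}(\tau_i,b_i),\qquad Q_i\sim\mathrm{DP}(\Lambda_i).$$
Here $\Lambda_i$ is $\Lambda$ with its atoms at the $Y_{ij}$, $j\in S_i$, removed. Also $\tau_i=\Lambda_i(1)$ and $b_i=\alpha+|S_i|-\tau_i\ge1$. Stirling's formula at the mode bounds the density of $u_i$ by $C(1+\alpha)^k$.

For each $j$ select one anchor $\eta_j=Y_{i(j)j}$. Fix the other anchors, the $r_i$, the masses of the $Q_i$ and all other atoms. Then, for $x>0$,
$$\int1_{\mathcal A}\,e^{-\Delta_1/x}\,d\eta\,du\le Cx^D.\tag{9}$$
Indeed, $\int_{B_j}(\theta-\theta_j^*)\,dG_{i(j)}$ is affine in $\eta_j$ with slope at least $c_0$, and it does not involve the other selected anchors. So the integral over $\eta$ contributes $Cx^{kq}$. Next, $G_i(B_j)$ is affine in $u_{ij}$ with slope $1-r_i\ge c_0$, and it does not depend on where the anchors lie within their balls. So the integral over $u$ contributes $Cx^{|S|-d}$.

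Call an event *negligible* if the $P$-integral of $e^{-\Delta/\varepsilon}$ over it is $o(\omega_n)$.

**Lemma 3.** The following events are negligible:

(i) for some $(i,j)\in S$, $G_i$ has no atom in $B_j$ of mass at least $c_0$;

(ii) $\mathcal A\setminus(\mathcal T\cap\mathcal B)$.

*Proof.* Since $\pi$ has all moments, there is $A_n=n^{o(1)}$ such that $\pi(\alpha>A_n)$ decays faster than every power of $n$. We may therefore assume $\alpha\le A_n$ and $\Delta\le\bar\varepsilon:=\varepsilon\log^2n$.

(i) The set $O=B_j\cap\{\phi\le\sqrt{\bar\varepsilon}\}$ has $G_i(O)\ge w/2$ and $H(O)\le C\bar\varepsilon^{1/4}$. If all atoms in $B_j$ are lighter than $c_0$, then $I$ draws from $G_i$ are distinct and in $O$ with conditional probability at least $(w/4)^I$. The unconditional probability of this is at most $H(O)^I$. So the event has probability at most $C\bar\varepsilon^{I/4}=o(\omega_n)$.

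(ii) Condition on a pattern. Let $\Lambda_0$ be $\Lambda$ with its atoms at all anchors removed. Define $\underline\phi_i$ to equal $\phi_i$ off the anchors, and $1\{j\notin S_i\}$ at any anchor $Y_{i'j}$. On $\mathcal A$ we have $\underline\phi_i\le\phi_i$. Moreover, $G_i(\underline\phi_i)$ depends neither on $u$ nor on the positions of the anchors.

Integrate over $u$ and the selected anchors using (9) with $x=\bar\varepsilon$. Every other anchor must satisfy $\phi\le\bar\varepsilon/c_0$, which has probability at most $C\bar\varepsilon^{1/2}$. Finally, apply Markov's inequality and (2) to the constraints $G_i(\underline\phi_i)\le\bar\varepsilon$. For any event $\mathcal F$ determined by $\alpha$ and the masses of $\Lambda$ at the anchors, we obtain
$$P(\mathcal A\cap\mathcal F,\ \Delta\le\bar\varepsilon,\ \alpha\le A_n\mid\text{pattern})\le\varepsilon^{D+(k'-k)/2+o(1)}\,E[1_{\mathcal F}\Psi\mid\text{pattern}],$$
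where
$$\Psi=\exp\Big\{-\sum_i\Lambda\big(\log(1+\underline\phi_i/\varepsilon')\big)\Big\},\qquad\varepsilon'=(A_n+k)\bar\varepsilon=\varepsilon^{1+o(1)}.$$

In the flat case $k'=k$ and $\Psi\le(\varepsilon'e^{-H(\log\phi)})^\alpha$. This makes $\mathcal F=\{\alpha>T_*+2\}$ negligible.

In the hierarchical case, exactly $d-m_j$ of the $\underline\phi_i$ equal $1$ at an anchor $Y_{i'j}$. At any other point at least $d-m$ of them equal $1$, and all are at least $\phi$. Thus $\Psi\le(\varepsilon')^{(d-m)\alpha}\le(\varepsilon')^{T_*}$, which disposes of the patterns with $k'>k$.

For $k'=k$ the same count gives
$$\Psi\le(\varepsilon')^{T-mt_0}\exp\{-\Lambda_0(\log(1+\phi/\varepsilon'))\}.$$
If $t_0>\delta_0$, Jensen's inequality and (5) bound the conditional mean of the last factor by $(\varepsilon')^{\delta_0}H(\phi^{-\delta_0})$. By (7), this case is negligible. If $t_0\le\delta_0$ and $T>T_*+2$, then $\Psi\le(\varepsilon')^{T_*+1}$, so this case is negligible too. $\square$

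### Step 2: an exact change of measure

Define a probability $R_n$ as follows. Draw $(t,\Lambda_0)$ from $\tilde P_n$. Draw conditionally independent gamma processes $\gamma_{10},\dots,\gamma_{d0}$ with shape $\Lambda_0$, together with their Poisson points. For $(i,j)\notin S$, let $\mathsf g_{ij}$ be standard gamma subordinators, independent of each other and of everything else. Put
$$y_{ij}=\mathsf g_{ij}(t_j),\qquad\gamma_i=\gamma_{i0}+\sum_{j\notin S_i}y_{ij}\delta_{\eta_j},\qquad\gamma=\sum_i\gamma_{i0}.$$
Given $z$, these variables determine $G$ through (4). Conditionally, $\gamma_i$ is a gamma process with shape $\Lambda_i$, and $\gamma$ is one with shape $d\cdot\Lambda_0$.

On $\mathcal T$, formula (8) is (4) with $\gamma_i=r_iQ_i/\varepsilon$, and $\sum_i\tau_i=T$. The density of $r_i/\varepsilon$ with respect to $\mathrm{Gamma}(\tau_i)$ is
$$\varepsilon^{\tau_i}\,\frac{\Gamma(\tau_i+b_i)}{\Gamma(b_i)}\,(1-r_i)^{b_i-1}e^{r_i/\varepsilon},\qquad r_i<1.$$
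Hence, on $\mathcal T\cap\mathcal A$,
$$dP=\omega_n\,J\,e^{\sum_i\gamma_i(1)}\,dz\,dR_n,\tag{10}$$
where
$$J=\prod_jH'(\eta_j)\prod_i\Big[\Gamma(\alpha+|S_i|)(1-r_i)^{b_i-1}\prod_{j\in S_i}\frac{u_{ij}^{t_j}}{\Gamma(1+t_j)}\Big].$$
On $\mathcal B$ we have $J\le C(1+\alpha)^C$. This follows from the bound on the Dirichlet density and from $\Gamma(\tau_i+b_i)/\Gamma(b_i)\le(\alpha+k)^{\tau_i}$.

Put
$$V=\alpha+\gamma(\kappa)+\sum y_{ij},\qquad\mathcal K_M=\mathcal T\cap\mathcal B\cap\{V\le M,\ |z|\le M^2\}.$$
For fixed $M$ and large $n$ we have $\mathcal K_M\subset\mathcal A$, and on this set $r_i\le M\varepsilon$ and $\gamma_i(\kappa)\le CM$.

**Lemma 4.** $\displaystyle\lim_{M\to\infty}\limsup_n\ \omega_n^{-1}\int_{\mathcal A\setminus\mathcal K_M}e^{-\Delta/\varepsilon}\,dP=0.$

*Proof.* By Lemma 3 we may restrict to $\mathcal T\cap\mathcal B$. We have $G_i(\phi_i)\ge\varepsilon\gamma_i(\phi_i)$, and $\phi_i(\eta_j)=1$ for $j\notin S_i$. So by (10) the integrand with respect to $dz\,dR_n$ is at most $1_{\mathcal A}\,\Xi\,e^{-\Delta_1/\varepsilon}$, where
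$$\Xi=C(1+\alpha)^Ce^{\gamma(1-\phi)}1_{\mathcal B}.$$
By (3), under $R_n$ we have $E\,\Xi=E\,\Xi^\circ$ and $E[\Xi;V>M]=E[\Xi^\circ;V^\circ>M]$, where
$$\Xi^\circ=C(1+\alpha)^Ce^{-d\,\Lambda_0(\log\phi)}1_{\mathcal B},\qquad V^\circ=\alpha+\gamma(\kappa/\phi)+\sum y_{ij}.$$

The variables $\Xi^\circ$ are bounded in $L^2(R_n)$. In the flat case they are bounded outright. In the hierarchical case, $2d\,t_0\le1/4$ on $\mathcal B$, so Jensen's inequality gives
$$e^{-2d\,\Lambda_0(\log\phi)}\le\Lambda_0(\phi^{-1/4})/t_0 .$$
Now use (5) and the moment bounds on $\alpha$.

The variables $V^\circ$ are tight, by (1), (5), the moment bounds on $\alpha$, and $H(\log(\kappa/\phi))<\infty$. By Cauchy–Schwarz, $\sup_nE[\Xi;V>M]\to0$. By (9) the integral over $z$ is bounded, so this handles $\{V>M\}$.

On $\mathcal A\cap\{V\le M\}$ we have $r_i\le M\varepsilon$, and hence $\Delta_1/\varepsilon\ge c|z|-CM$. The remaining contribution is at most
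$$\sup_nE\,\Xi\cdot\int_{|z|>M^2}e^{CM-c|z|}\,dz,$$
which tends to $0$. $\square$

### Step 3: conclusion

Define
$$d\mu_M=1_{\mathcal K_M}\prod_{(i,j)\in S}G_i\{\eta_j\}^{-1}\,dP .$$
The division turns the conditional law of $Y$ into counting measure. On $\mathcal K_M$ we have $r_i<c_0$, so only one value of $Y$ satisfies $\mathcal A$. The marginal of $\mu_M$ is therefore exactly $\Pi$ restricted to those $(\alpha,G_0,G)$ that admit a $Y$ in $\mathcal K_M$. Write $\Pi-\mu_M$ for the rest of $\Pi$.

Any other $(\alpha,G_0,G)$ either lies in event (i) of Lemma 3, or gives $\mathcal A\setminus\mathcal K_M$ conditional probability at least $c_0^{|S|}$. Lemmas 1, 3 and 4 now give, for every $\delta>0$,
$$\lim_{M\to\infty}\limsup_nP_*\Big(\int L\,d(\Pi-\mu_M)>\delta\omega_n\Big)=0.\tag{11}$$

By (10), uniformly on $\mathcal K_M$,
$$d\mu_M=(1+o(1))\,\omega_nF\,dz\,dR_n,\tag{12}$$
where
$$F=e^{\sum_i\gamma_i(1)}\prod_jH'(\eta_j)\prod_i\Big[\Gamma(\alpha+|S_i|)\prod_{j\in S_i}\frac{w_{ij}^{t_j-1}}{\Gamma(1+t_j)}\Big].$$
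On $\mathcal K_M$ the function $F$ lies between positive constants depending on $M$. Since $E_*L\le1$, (11) and (12) give $\mathcal L_n=O_{P_*}(\omega_n)$.

For the lower bound, fix $M_0$ with $\liminf_nR_n(\mathcal B,\ \alpha\le M_0)>0$. For every $\delta\in(0,1)$, the event
$$\mathcal B\cap\Big\{\alpha\le M_0,\ \gamma(\kappa)+\sum y_{ij}\le\delta\Big\}$$
has $R_n$-probability bounded away from $0$. In the hierarchical case, $\gamma(\kappa)\to0$ by (1) and (5), while $\sum y_{ij}$ is conditionally gamma with shape at most $T_*+2$. In the flat case, $\gamma$ is stochastically dominated by a gamma process with shape $(T_*+2)H$. For that process the integral of $\kappa$ is an almost surely finite sum over Poisson points, so it is below $\delta$ with positive probability.

Intersect this event with $\{|z|\le\delta\}$. The resulting set has $\mu_{M_0+1}$-mass at least $c_\delta\omega_n$. On it, $E_*|L-1|\le C\delta$ by Lemma 2. By Markov's inequality, $\mathcal L_n\ge c_\delta\omega_n/2$ with probability at least $1-2C\delta$. Thus
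$$\omega_n/\mathcal L_n=O_{P_*}(1).\tag{13}$$

Finally, $W_1(G_i,G_i^*)\le C_M\varepsilon$ on $\mathcal K_M$, because $\kappa(\theta)\ge1+|\theta|$. Together with (11) and (13), this proves Theorem 4. $\square$

## 5. Proofs of Theorem 5 and Theorem 1(a)

Using (10), regard $\mu_M$ as a measure on all the variables of $dz\,dR_n$. Let $N$ be the number of distinct locations $\xi$ among the Poisson points $(x,\xi)$ of $\gamma_{10},\dots,\gamma_{d0}$ that have $x>\varepsilon$.

Since $\int_\varepsilon^\infty x^{-1}e^{-x}dx=\ell+O(1)$, the conditional laws of $N$ and $N_n$ given $(t,\Lambda_0)$ differ by at most $Ct_0$ in total variation.

**Lemma 5.** On $\mathcal K_M$, with $z$ and the variables of $R_n$ held fixed,
$$E_*\big[L(G)\,E(|K_n-k-N|\mid G,X)\big]\le ke^{-cn}+\Upsilon,$$
where $\Upsilon$ does not depend on $z$ and $E_{R_n}[\Upsilon\mid t,\Lambda_0]\le Ct_0$.

*Proof.* The left side is at most the mean of $|K_n-k-N|$ when the $\theta_{il}$ are drawn independently from the $G_i$. All the $\eta_j$ are drawn, except with probability at most $ke^{-cn}$.

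Realize a draw from $\varepsilon\gamma_{i0}$ as the choice of one of its Poisson points. The point $(x,\xi)$ has mass $\varepsilon x$. It is chosen at least once with probability at most $x/\varepsilon$, and it is never chosen with probability at most $e^{-cx/\varepsilon}$. We may therefore take $\Upsilon=\sum\chi(x/\varepsilon)$, summed over all Poisson points, where
$$\chi(x)=x1_{\{x\le1\}}+e^{-cx}1_{\{x>1\}}.$$
Its conditional mean is at most $d\,t_0\int_0^\infty\chi(x)x^{-1}dx$. $\square$

**Proof of Theorem 5.** Since $t_0\to0$ and $t_0\le\alpha$, we have $E_{R_n}t_0\to0$. By Lemma 5 and (11)–(13), it suffices to find the law of $N$ under the normalized measure $L\,d\mu_M$, letting first $n\to\infty$ and then $M\to\infty$.

Put $y_{ij}'=\mathsf g_{ij}(t_j')$ and $\alpha'=\sum_jt_j'$. Define $G'$, $V'$ and $F'$ by replacing $(\alpha,t,y,\gamma_{i0})$ with $(\alpha',t',y',0)$ and keeping $z$. In $R_n$-probability,
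$$t_0+\sum_j|t_j-t_j'|+\sum|y_{ij}-y_{ij}'|+\gamma(\kappa)\to0.$$
Choose $\delta_n\to0$ so slowly that the following event $\mathcal N_n$ has probability tending to $1$: $\mathcal B$ holds and the displayed sum is at most $\delta_n$.

Let $\mathcal K'=\{V'\le M+1,\ |z|\le M^2\}$. On $\mathcal N_n$ we have $\mathcal K_M\subset\mathcal K'\subset\mathcal K_{M+2}$. Uniformly on $\mathcal N_n\cap\mathcal K'$ we have $F'/F\to1$ and, by Lemma 2, $E_*|L(G)-L(G')|\to0$. The complement of $\mathcal N_n$ contributes $o_{P_*}(\omega_n)$, because the densities are bounded and $E_*L\le1$. Hence the measure
$$\omega_n1_{\mathcal K'}F'L(G')\,dz\,dR_n\tag{14}$$
differs from $L\,d\mu_M$ in total variation by at most $\int L\,d(\Pi-\mu_M)+o_{P_*}(\omega_n)$.

The density in (14) depends only on $(X,z,t',y')$. Under $R_n$, the variables $N$ and $y'$ are conditionally independent given $t'$. Therefore
$$E_*\sum_r\Big|\int_{\mathcal K'}F'L(G')\big(1_{\{N=r\}}-\nu\{r\}\big)\,dz\,dR_n\Big|\le C_M\,E_{R_n}\sum_r\big|R_n(N=r\mid t')-\nu\{r\}\big|.$$
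The right side tends to $0$. Now (11) and (13) complete the proof. $\square$

**Proof of Theorem 1(a).** Here $R_n$ is the law of one gamma process $\gamma$ with shape $\alpha H$. Let $\gamma'$ consist of its jumps larger than $1/\ell$. Then $(\gamma-\gamma')(\kappa)\to0$ almost surely. The comparison with (14) therefore holds with $G'$, $V'$ and $F'$ built from $(\alpha,\gamma')$.

Let $N'$ be the number of jumps in $(\varepsilon,1/\ell]$. It is independent of $\gamma'$. Under the normalized measure (14) it is therefore exactly Poisson, with mean
$$\alpha\int_\varepsilon^{1/\ell}x^{-1}e^{-x}dx=\alpha\ell+O(\log\ell).$$
Since $H$ is atomless, $E_{R_n}|N-N'|=O(\log\ell)$. By Lemma 5 and (12), $K_n-N'=o(\sqrt\ell)$ outside a set of unnormalized posterior mass $o_{P_*}(\omega_n)$ in $\mathcal K_M$. The central limit theorem for Poisson variables, with (11) and (13), finishes the proof. $\square$

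## 6. Proofs of Theorem 1(b) and Theorem 2

Put $\beta_j=t_j/\alpha$ for $0\le j\le k$, and
$$\lambda=\ell\alpha,\qquad U=T/\alpha=d-\sum_{j\ge1}m_j\beta_j .$$
The tilt defining $\tilde P_n$ is $e^{-\lambda U}$. Under $\hat P$, $\alpha$ is independent of $(\beta,\Lambda_0/\alpha)$.

**Lemma 6.** Let $\pi$ be regular with exponent $a$, and put $s=a+|S|-d$.

(i) If $\hat E\,U^{-s}=\infty$, then $\lambda\to\infty$ in $\tilde P_n$-probability.

(ii) Suppose $\hat E\,U^{-s}<\infty$. Draw $(\lambda,G_0,\eta)$ from the law proportional to $\lambda^{s-1}e^{-\lambda U}\,d\lambda\,d\hat P$. Let $\nu$ be the law of the number of distinct points of a Poisson process whose intensity is $\lambda d$ times the restriction of $G_0$ to $\Theta\setminus\{\eta_1,\dots,\eta_k\}$. Then $K_n-k\rightsquigarrow\nu$, and
$$\nu\{0\}=\frac{\hat E\,(U+d\,\beta_0)^{-s}}{\hat E\,U^{-s}}\in(0,1).$$

*Proof.* By (6), $\hat\pi$ has density asymptotic to $c\alpha^{s-1}$ at $0$. Multiply the $\hat P$-law of $\lambda$ by $\ell^s$. For a small fixed $\delta$, the resulting measure has a density on $(0,\delta\ell]$ that is at most $C\lambda^{s-1}$ and converges pointwise to $c\lambda^{s-1}$.

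In case (i), Fatou's lemma shows that the total mass after tilting tends to infinity. Each set $\{\lambda\le M\}$ has bounded mass, so $\lambda\to\infty$.

In case (ii), the tilted mass of $\{\lambda>\delta\ell\}$ is at most $\hat E\,\ell^se^{-\delta\ell U}$. This tends to $0$ by dominated convergence, with dominating function $CU^{-s}$. Dominated convergence on $\{\lambda\le\delta\ell\}$ then shows that $(\lambda,G_0,\eta)$ converges in total variation to the stated law. Thus $\alpha\to0$, and the law of $N_n$ converges to $\nu$. Apply Theorem 5 with $t'=0$. The formula for $\nu\{0\}$ follows by integrating over $\lambda$. It lies in $(0,1)$ because $\beta_0>0$. $\square$

**Proof of Theorem 1(b).** Here $U=1$ and $s=a+k-1$. By Lemma 6(ii), $\nu$ is a Poisson law whose mean is $\mathrm{Gamma}(s,1)$. This is the stated negative binomial law. $\square$

**Proof of Theorem 2.** If $m<d$, then $U\ge1$, and Lemma 6(ii) gives the last column.

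For the other columns, conjugacy shows that under $\hat P$
$$(\beta_0,\dots,\beta_k)\mid\sigma\ \sim\ \mathrm{Dir}(\sigma_0,\,m_1+\sigma_1,\dots,m_k+\sigma_k).$$
For (R1) and (R2), $\sigma_0=\alpha_0$ and the other $\sigma_j$ vanish. For (R3), $\sigma_j=\alpha_0G_{00}\{\eta_j\}$ and $\sigma_0=\alpha_0-\sum_{j\ge1}\sigma_j$. In all three cases $\sum_{j\ge1}\sigma_j$ is bounded.

Number the components so that $m_1=m$, and put $\sigma^*=\sigma_0+\sum_{j\ge2}\sigma_j$. For (R2) and (R3),
$$\hat P(\sigma^*\le\delta)>0\quad\text{for every }\delta>0.\tag{15}$$
For (R3) this holds because $G_{00}$ can have an atom of mass arbitrarily close to $1$, and that atom is selected as $\eta_1$ with positive probability.

Suppose $\pi$ is regular and $m=d$. Then $U\le d(1-\beta_1)$, and $1-\beta_1$ is conditionally beta with first parameter $|S|-d+\sigma^*$. Hence $\hat E\,U^{-s}=\infty$ whenever $\hat P(\sigma^*\le a)>0$. This covers both entries of the middle column. By Lemma 6(i), $\lambda\to\infty$ there, and the same is trivially true for fixed $\alpha$. It remains to compute the limit when $\lambda\to\infty$.

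Take $t'=t/(1-\beta_0)$. Then $\sum_jt_j'=\alpha$ and $\sum_j|t_j'-t_j|=t_0\to0$. Put $\bar m=\sum_jm_jt_j'/\alpha\in[1,m]$, so that
$$U=d-\bar m+\bar m\beta_0 .$$
Under $\tilde P_n$, given $(t',\sigma)$, the variable $\beta_0$ has density proportional to
$$x^{\sigma_0-1}(1-x)^{b-1}e^{-\lambda\bar mx}\quad\text{on }(0,1),\qquad b=|S|+\sum_{j\ge1}\sigma_j\ge1.\tag{16}$$

*Root (R1).* By (16) and Scheffé's lemma, the conditional law of $\lambda\bar m\beta_0=\ell\bar mt_0$ converges in total variation to $\mathrm{Gamma}(\alpha_0,1)$. The measure $\Lambda_0/t_0$ is an independent $\mathrm{DP}(\alpha_0H)$. So, given $t'$, the measure $\ell\bar m\Lambda_0$ converges in total variation to a gamma process with shape $\alpha_0H$.

A jump of size $x$ of this process contributes to $N_n$ with probability $1-e^{-xd/\bar m}$. The number of contributing jumps is Poisson with mean
$$\alpha_0\int_0^\infty(1-e^{-xd/\bar m})\,x^{-1}e^{-x}dx=\alpha_0\log(1+d/\bar m).$$
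Since $\lambda\to\infty$, the tilt forces $U$ to its essential infimum $d-m$. As $d-U\le\bar m\le m$, we get $\bar m\to m$. Theorem 5 gives the first row.

*Roots (R2) and (R3).* The density (16) is a decreasing function times the gamma density with shape $\sigma_0$ and rate $\lambda$. It is therefore stochastically smaller than that gamma law, and
$$\tilde P_n(N_n=0\mid t',\sigma)=E[e^{-\lambda d\,\beta_0}\mid t',\sigma]\ge(1+d)^{-\sigma_0}.$$
It suffices to show that $\sigma_0\to0$.

Put $\bar\beta=\beta_0+\sum_{j:m_j<m}\beta_j$ and $\zeta_0=\sum_{j:m_j<m}m_j$. Then
$$\bar\beta\le U-(d-m)\le m\bar\beta .$$
Under $\hat P$, given $\sigma$, we have $\bar\beta\sim\mathrm{Beta}(\zeta,\zeta')$, with $\zeta_0+\sigma_0\le\zeta\le\zeta_0+\sigma^*$ and $1\le\zeta'\le C$. The Laplace transform of this law decreases in $\zeta$. For fixed $\zeta$ it is of exact order $\lambda^{-\zeta}$ as $\lambda\to\infty$, uniformly in $\zeta'$. Using (15) for the denominator, we get for $\lambda\ge1$
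$$\tilde P_n(\sigma_0>2\delta\mid\alpha)\le\frac{C_\delta\lambda^{-\zeta_0-2\delta}}{c_\delta\lambda^{-\zeta_0-\delta}}.$$
This tends to $0$. Thus $\tilde P_n(N_n=0)\to1$, and Theorem 5 gives the second row. $\square$

## 7. Proof of Theorem 3

This proof does not use (K1)–(K3). A *configuration* is a partition of the observations with a parameter attached to each block. A configuration with blocks $A_1,\dots,A_j$ and parameters $\eta_1,\dots,\eta_j$ has posterior weight proportional to
$$v_{n,j}\prod_{b=1}^j\Big[(|A_b|-1)!\prod_{l\in A_b}f_{\eta_b}(X_l)\,H(d\eta_b)\Big],\qquad v_{n,j}=\int\frac{\alpha^{j-1}\,\pi(d\alpha)}{\prod_{l=1}^{n-1}(1+\alpha/l)}.$$
The last product increases in $\alpha$ and is of exact order $n^\alpha$, uniformly for $\alpha\le1$. So $v_{n,j}\asymp(\log n)^{-(a+j-1)}$ for fixed $j$, and
$$v_{n,k+1}/v_{n,k}\ge c/\log n.\tag{17}$$

By stick-breaking, the set $\{\|p_G-p^*\|_1\le n^{-2}\}$ has prior mass at least $n^{-C}$. On it, $E_*|L-1|\le1/n$. Hence $\mathcal L_n\ge n^{-C}/2$ with probability tending to $1$. By Fubini's theorem, any event with probability $O(e^{-c\sqrt n})$ under the Bayesian joint law of configuration and data then has posterior probability $o_{P_*}(1)$. We discard such events freely.

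In a configuration with $k$ blocks, let $A$ be a largest block and let $\eta=(\mu,\Sigma)$ be its parameter. Then $|A|\ge n/k$. Under the joint law, the observations in $A$ are conditionally i.i.d. from $f_\eta$.

*The parameter $\eta$ lies in a fixed compact set $\mathcal C$.* Choose $R$ with $P_*(|X_1|>R)<1/(8k)$. By Hoeffding's inequality we may assume two things. First, the fraction of $A$ outside the ball of radius $R$ is within $1/8$ of its $f_\eta$-probability. Second, at least a quarter of $A$ lies in the central ellipsoid of $f_\eta$-probability $1/2$.

By the law of large numbers, the first statement forces $f_\eta$ to give the ball probability at least $3/4$. This bounds $|\mu|$ and $\|\Sigma\|$. By the uniform law of large numbers over ellipsoids, the second forces the ellipsoid to have true probability at least $1/(5k)$. Since $p^*$ is bounded, this bounds $\det\Sigma$ below.

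*Splitting off a small block.* Let $\underline\lambda>0$ be the least eigenvalue of $\Sigma$ over $\mathcal C$. Put
$$\mathcal U=\{(\mu',\Sigma'):|\mu'|\le1,\ \text{all eigenvalues of }\Sigma'\text{ lie in }[\underline\lambda/4,\underline\lambda/2]\}.$$
Then $H(\mathcal U)>0$, and $f_\theta\le Cf_\eta$ for $\theta\in\mathcal U$ and $\eta\in\mathcal C$. The ratios $R_l=f_\theta(X_l)/f_\eta(X_l)$, $l\in A$, are thus bounded and have conditional mean $1$. By Hoeffding's inequality, Fubini's theorem and Markov's inequality, we may assume that their average is at least $1-n^{-1/4}$ for all $\theta$ in a set of $H$-measure at least $H(\mathcal U)/2$.

Fix such a $\theta$ and an integer $1\le r\le n^{1/4}$. Draw a uniform $r$-subset $B\subset A$ one element at a time. At each step the conditional mean of the next ratio is at least $1-n^{-1/4}-Cr/|A|$. So the average of $\prod_{l\in B}R_l$ over all $r$-subsets is at least some $c>0$.

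Making $B$ a new block with parameter $\theta$ multiplies the posterior weight by
$$\frac{v_{n,k+1}}{v_{n,k}}\,\frac{(r-1)!\,(|A|-r-1)!}{(|A|-1)!}\prod_{l\in B}R_l\ H(d\theta).$$
The factorial ratio times $\binom{|A|}r$ is at least $1/r$. Sum over $B$ and $r$, and integrate over $\theta$. By (17), the total factor is at least
$$\frac c{\log n}\sum_{r\le n^{1/4}}\frac1r\ge c'.$$
A configuration with $k+1$ blocks arises from at most $k(k+1)$ such splits. Therefore
$$\Pi(K_n=k+1\mid X)\ge c''\,\Pi(K_n=k\mid X)-o_{P_*}(1),$$
which proves the theorem. $\square$

## 8. The kernel assumptions and the scope of the results

**Every location family satisfies (K3).** Let $f_\theta=f(\cdot-\theta)$, and let $\hat f$ be the characteristic function of $f$. Choose $\delta>0$ with $|\hat f|\ge1/2$ on the ball of radius $k\delta$. For a finite complex measure $\mathsf m$ on that ball, the function $g(x)=\mathrm{Re}\int e^{\mathrm i\xi\cdot x}\hat f(\xi)^{-1}\mathsf m(d\xi)$ is bounded, and
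$$\int gf_\theta=\mathrm{Re}\int e^{\mathrm i\xi\cdot\theta}\,\mathsf m(d\xi).$$

Let $\psi$ be the characteristic function of the uniform law on the ball of radius $\delta$. Then $1-\psi(\theta)\asymp1\wedge|\theta|^2$. The function $\prod_{j\in S_i}(1-\psi(\theta-\theta_j^*))$ has the displayed form and is comparable to $\phi_i$. For the second part of (K3), use
$$\Big(e_0+\sum_{r=1}^qe_r\sin\big(\delta(\theta-\theta_j^*)_r\big)\Big)\prod_{l\in S_i\setminus\{j\}}\big(1-\psi(\theta-\theta_l^*)\big).$$
Choose the coefficients $e_r$ so that its value and gradient at $\theta_j^*$ are those of $A$. Taylor's theorem gives the required bound.

**Conditions (K1) and (K2).** For Gaussian location kernels (K1) is standard, and for $j\in S_i$,
$$\int f_\theta^2/p_i^*\le w_{ij}^{-1}e^{C|\theta-\theta_j^*|^2}.$$
For Laplace, logistic and Student kernels, $\log f$ is Lipschitz, so $|\log(f_\theta/f_{\theta_j^*})|\le C|\theta-\theta_j^*|$. In each case both conditions follow when $H$ has a second moment.

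For Poisson kernels on a compact interval of $(0,\infty)$, (K1) and (K2) follow by direct computation. Finitely supported functions $g$ produce $e^{-\theta}$ times an arbitrary polynomial, so (K3) follows by Hermite interpolation.

**Scope.** The bounded-support kernels of [3] violate (K2), so there is no conflict with that paper. All results here concern a fixed true mixture and a correctly specified kernel. No rate is claimed for the consistency in Theorem 2, and the proof suggests that it is very slow. For Gaussians with unknown covariances we have proved only the negative result of Theorem 3. The limit law and the consistency of deeper hierarchies remain open for that kernel.
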